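\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\supp}{supp}

\title[Loewner--Nirenberg problem on rough domains]
{The Fully Nonlinear Loewner--Nirenberg Problem of Ricci Curvature on Rough Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 35J60, 31C45}

\begin{document}

\begin{abstract}
For $2\le k\le n$, we prove that the least Hausdorff dimension of the boundary
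of a domain in $\Sn$ which carries a complete admissible conformal metric with
$\sigma_k(-\Ric)=1$ is exactly $(n-1)(n-2)/(2n-3)$. We then give a Wiener test
in terms of a nonlinear capacity, and show that no bi-Lipschitz invariant of
the boundary can decide solvability.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and let $\Omega\subsetneq\Sn=\R^n\cup\{\infty\}$ be a domain. After a
M\"obius transformation we may assume that $\infty\in\Omega$, so that
$K=\Sn\setminus\Omega$ is a compact subset of $\R^n$. We look for a smooth metric
$g_u=u^{\frac4{n-2}}|dx|^2$ on $\Omega$ such that
\begin{equation}\label{eq}
\sigma_k\big(-g_u^{-1}\Ric_{g_u}\big)=1,\qquad -g_u^{-1}\Ric_{g_u}\in\Gamma_k .
\end{equation}
Here $\sigma_k$ is the $k$th elementary symmetric function of the eigenvalues and
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We call $\Omega$ \emph{$k$-solvable} if
\eqref{eq} has a complete solution. The complete solutions constructed in this
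paper also satisfy
\begin{equation}\label{bc}
u(x)\to\infty\quad\text{as }x\to\partial\Omega .
\end{equation}

The case $k=1$ is the problem of Loewner and Nirenberg \cite{LN}. By their work
and that of Aviles \cite{Av} and V\'eron \cite{Ve}, the critical dimension of the
boundary is $\frac{n-2}2$. Labutin \cite{La} characterized all $1$-solvable
domains by a Wiener test for the Bessel capacity of $W^{2,\frac{n+2}4}$.

For $k\ge2$, Guan \cite{Gu} and Gursky, Streets and Warren \cite{GSW} solved the
problem when $\partial\Omega$ is a smooth hypersurface. Sui
\cite[Theorem 1.9]{Su24} allowed $\partial\Omega$ to be a finite disjoint union
of smooth compact submanifolds. To a component of codimension $m$ one attaches
\[
v_m=(\underbrace{n-m,\dots,n-m}_{n-m+1},\underbrace{2-m,\dots,2-m}_{m-1}).
\]
If every $v_m$ lies in $\Gamma_k$ and the maximal solution does not vanish
identically, then $\Omega$ is $k$-solvable. If some $v_m\notin\overline\Gamma_k$,
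it is not. Recently Sui \cite[Theorem 1.6]{Su26} proved nonexistence in the
remaining case $v_m\in\partial\Gamma_k$. These results follow the treatment of
the Schouten tensor by Gonz\'alez, Li and Nguyen \cite{GLN}, who asked for an
extension to nonsmooth boundaries and expected it to need a new capacity. For
such boundaries, the only necessary condition we know of in the literature comes
from comparison with $k=1$, and it gives the dimension $\frac{n-2}2$; see
\cite{GLN}.

Our main result determines the critical dimension for arbitrary boundaries. Put
\[
d_n=\frac{(n-1)(n-2)}{2n-3}=\frac{n-2}2+\frac{n-2}{4n-6}.
\]

\begin{thm}\label{T1}
Let $2\le k\le n$.
\begin{enumerate}
\item[(i)] Suppose that $\HH^{d_n}(B\cap\partial\Omega)<\infty$ for some ball $B$
centered at $x_0\in\partial\Omega$. Then every solution of \eqref{eq} is bounded
near $x_0$. No solution is complete, and none satisfies \eqref{bc}.
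\item[(ii)] Let $\omega$ be an increasing gauge function with
$\omega(t)=o(t^{d_n})$ as $t\to0$. There is a Cantor set $K$ with
$\HH^\omega(K)=0$ such that $\Sn\setminus K$ is $k$-solvable for every $k$.
\end{enumerate}
In particular, the minimum of $\dim_{\HH}\partial\Omega$ over all $k$-solvable
domains is $d_n$.
\end{thm}

The threshold is the same for all $k\ge2$, and submanifolds do not detect it.
For $k=n$ a smooth boundary must be a hypersurface. Yet $\mathbb S^3$ minus a
suitable Cantor set of dimension $\frac23$ carries a complete conformal metric
with negative Ricci curvature of constant determinant.

Part (i) rests on the observation that $u^2$ is $q$-subharmonic for
$q=\frac{3n-4}{2n-3}<2$. The relation between such quasilinear operators and the
Schouten tensor was used by Liu, Ma, Qing and Zhong \cite{LMQZ} to bound singular
sets under nonnegative curvature conditions.

Our second result is a Wiener test. For a nonempty compact set $E\subset\R^n$,
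let $\Omega_E$ be the component of $\Sn\setminus E$ containing $\infty$, let
$u_{\Omega_E}\ge0$ be its maximal solution (see Section 2), and define
\[
\Capa_k(E)=\lim_{|x|\to\infty}|x|^2\,u_{\Omega_E}(x)^{\frac2{n-2}} .
\]
We say that $\Omega$ satisfies the \emph{twisted cone condition} if there are
$\kappa,t_0\in(0,1)$ such that each $x_0\in\partial\Omega$ is the initial point of
a $1$-Lipschitz curve $\gamma:[0,t_0]\to\R^n$ with $\dist(\gamma(t),K)\ge\kappa t$.
Lipschitz domains, the domains of \cite{Su24}, and complements of compact subsets
of a hyperplane all satisfy it.

\begin{thm}\label{T2}
Let $1\le k\le n$. If
\begin{equation}\label{W}
\int_0^1\frac{\Capa_k\big(K\cap\overline B_r(x_0)\big)}{r}\,\frac{dr}r=\infty
\quad\text{for every }x_0\in\partial\Omega,
\end{equation}
then $\Omega$ is $k$-solvable. If $k<n$ and $\Omega$ satisfies the twisted cone
condition, then \eqref{W} is also necessary.
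\end{thm}

One might hope to replace $\Capa_k$ by a Bessel capacity, as in Labutin's theorem.
Bessel capacities of compact sets change by bounded factors under bi-Lipschitz
maps \cite[Section 5.2]{AH}, so the next theorem rules this out for every $k\ge2$.

\begin{thm}\label{T3}
Let $d_n<s<\frac{n(n-2)}{2(n-1)}$. There are bi-Lipschitz equivalent self-similar
Cantor sets $K,K'\subset\R^n$ of dimension $s$ such that $\Sn\setminus K$ is
$k$-solvable for every $k$, while $\Sn\setminus K'$ is $k$-solvable for no
$k\ge2$.
\end{thm}

Finally we give geometric conditions for solvability, and remove the hypothesis
on the maximal solution from the theorem of \cite{Su24}. We write $\HH^s_\infty$
for the Hausdorff content.

\begin{thm}\label{T4}
Let $1\le k\le n$.
\begin{enumerate}
\item[(i)] The domain $\Omega$ is $k$-solvable if, for some $s\in(n-2,n]$,
\[
\int_0^1\bigg(\frac{\HH^s_\infty(K\cap\overline B_r(x_0))}{r^s}\bigg)^{1/s}
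\frac{dr}r=\infty\quad\text{for every }x_0\in\partial\Omega .
\]
For $k=n$ this is false with $s=n-2$.
\item[(ii)] If $\partial\Omega$ is a finite disjoint union of smooth compact
submanifolds, then $\Omega$ is $k$-solvable if and only if $v_m\in\Gamma_k$ for
every component.
\end{enumerate}
\end{thm}

The necessity in (ii) is Sui's. We do not know whether \eqref{W} is necessary
when $k=n$ or when the twisted cone condition fails. Nor do we determine the best
range of $s$ in Theorem \ref{T4}(i) when $2\le k<n$.

Section 2 treats the maximal solution and the sufficiency of \eqref{W}. We prove
Theorem \ref{T1}(i) in Section 3, and Theorems \ref{T1}(ii) and \ref{T3} in
Section 4. Section 5 completes the proof of Theorem \ref{T2} and proves Theorem
\ref{T4}.

\section{Maximal solution and capacity}

\subsection{Preliminaries}

Throughout, $p=n-2$. We describe a metric $f^2|dx|^2$ by its \emph{density}
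$f=u^{2/p}$, and regard $\Ric$ as a matrix in Euclidean coordinates. Equation
\eqref{eq} then reads $\sigma_k^{1/k}(-\Ric)=f^2$ with $-\Ric\in\Gamma_k$. A
\emph{subsolution} is a positive $C^2$ density with $-\Ric\in\Gamma_k$ and
$\sigma_k^{1/k}(-\Ric)\ge f^2$. In particular, $-\Ric\ge f^2I$ makes $f$ a
subsolution for every $k$. At $\infty$ these notions refer to the metric. They
are M\"obius invariant.

For $f=e^v$ we have
\begin{equation}\label{ric}
-\Ric=p\nabla^2v+\Delta v\,I+p\big(|\nabla v|^2I-\nabla v\otimes\nabla v\big).
\end{equation}
For $\alpha>0$ and $\psi=f^\alpha$ this becomes $-\alpha\psi\Ric=W_\alpha[\psi]$,
where
\begin{gather*}
W_\alpha[\psi]=p\nabla^2\psi+\Delta\psi\,I-\psi^{-1}T_\alpha(\nabla\psi),\\
T_\alpha(\xi)=(n-1)\,\xi\otimes\xi
-\Big(\frac p\alpha-1\Big)\big(|\xi|^2I-\xi\otimes\xi\big).
\end{gather*}
Since $T_\alpha$ is quadratic, positive functions $\psi_1,\psi_2$ satisfy
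\begin{equation}\label{sum}
W_\alpha[\psi_1+\psi_2]=W_\alpha[\psi_1]+W_\alpha[\psi_2]
+\frac{\psi_1\psi_2}{\psi_1+\psi_2}\,
T_\alpha\Big(\nabla\log\frac{\psi_1}{\psi_2}\Big).
\end{equation}
As $T_p\ge0$, the operator $W_p$ is superadditive.

We use two known results. First, a domain $D\subset\Sn$ whose boundary is a
nonempty smooth hypersurface has a unique smooth solution $f_D$ which blows up on
$\partial D$ \cite{Gu,GSW,Su24}. Second, solutions which are locally bounded above
and away from zero obey interior estimates of all orders, by
\cite[Theorems 2.1 and 3.1]{Gu} and the Evans--Krylov theorem.

We set $f_D=\infty$ outside $D$. The comparison principle takes the following form.

\begin{lemma}\label{cp}
Let $O\subsetneq\Sn$ be open, and let $f$ be a subsolution in $O$ which defines a
continuous metric on $\overline O$. If $f\le f_D$ on $\partial O$, then
$f\le f_D$ in $O$.
\end{lemma}

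\begin{proof}
Otherwise $f/f_D$ has a maximum greater than $1$ at a point of $O\cap D$, which we
may assume finite. There $-\Ric_f\le-\Ric_{f_D}$ by \eqref{ric}. Applying
$\sigma_k^{1/k}$ gives $f^2\le f_D^2$, a contradiction.
\end{proof}

For a ball $D$, the density $f_D$ is a multiple of the Poincar\'e density. Hence
every solution in $\Omega$ satisfies
\begin{equation}\label{KO}
f(x)\le C/\dist(x,\partial\Omega).
\end{equation}

\subsection{The maximal solution}

Exhaust $\Omega$ by smooth domains $D_1\Subset D_2\Subset\cdots$ containing
$\infty$. As in \cite{LN,GLN,Su24}, the densities $f_{D_j}$ decrease to a limit
$f_\Omega=u_\Omega^{2/p}$. This limit dominates every subsolution in $\Omega$, and
it increases when $\Omega$ shrinks. The next estimate uses reflection in spheres,
as does the gradient estimate in \cite{GLN}.

\begin{lemma}\label{two}
For a nonempty compact set $E\subset\R^n$ and $x\in\Omega_E\cap\R^n$,
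\begin{equation}\label{twosided}
\frac{\Capa_k(E)}{\max_{y\in E}|x-y|^2}\le f_{\Omega_E}(x)
\le\frac{\Capa_k(E)}{\dist(x,E)^2}.
\end{equation}
If $\Capa_k(E)>0$, then $f_{\Omega_E}$ is a smooth solution.
\end{lemma}

\begin{proof}
Let $D\ni\infty$ be smooth and put $a_D=\lim_{|y|\to\infty}|y|^2f_D(y)$. Let
$\iota$ be the inversion in $\partial B_\rho(x)$, where $x\in D$. The pullback of
the solution by $\iota$ has density $f^*(y)=\rho^2|y-x|^{-2}f_D(\iota y)$, which
equals $f_D$ on $\partial B_\rho(x)$.

If $\overline B_\rho(x)\subset D$, then $f^*\le f_D$ outside $B_\rho(x)$ by Lemma
\ref{cp}. Letting $y\to\infty$ gives $\rho^2f_D(x)\le a_D$. If
$\Sn\setminus D\subset B_\rho(x)$, then $f^*\le f_D$ inside $B_\rho(x)$. Letting
$y\to x$ gives $a_D\rho^{-2}\le f_D(x)$. Therefore
\begin{equation}\label{twoD}
\frac{a_D}{\max_{y\notin D}|x-y|^2}\le f_D(x)\le\frac{a_D}{\dist(x,\partial D)^2}.
\end{equation}
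Now let $D$ exhaust $\Omega_E$. The set $\Sn\setminus\Omega_E$ lies in the convex
hull of $E$, so we obtain \eqref{twosided} with the constant $\lim a_D$. Letting
$x\to\infty$ shows that the limit defining $\Capa_k(E)$ exists and equals this
constant. If it is positive, the interior estimates give smooth convergence.
\end{proof}

Clearly $\Capa_k$ is monotone and $\Capa_k(z+rE)=r\Capa_k(E)$.

\begin{prop}\label{suff}
If \eqref{W} holds, then $f_\Omega$ is a complete solution and satisfies
\eqref{bc}.
\end{prop}

\begin{proof}
For $x_0\in\partial\Omega$, monotonicity and \eqref{twosided} give
\[
f_\Omega\ge\frac{\Capa_k(K\cap\overline B_r(x_0))}{4r^2}
\quad\text{in }\Omega\cap\overline B_r(x_0).
\]
By \eqref{W} the right side is unbounded as $r\to0$, which proves \eqref{bc}. It is
also not integrable, so every curve converging to $x_0$ has infinite length.
Finally $f_\Omega\ge c(1+|x|^2)^{-1}$, so a divergent curve of finite length would
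have to converge to a boundary point.
\end{proof}

\section{Boundaries of finite $d_n$-dimensional measure}

In this section we prove the following local statement.

\begin{thm}\label{rem}
Let $E$ be a relatively closed subset of $B_2$ with $\HH^{d_n}(E)<\infty$. Let
$u\in C^2(B_2\setminus E)$ be positive, and suppose that
$R=-g_u^{-1}\Ric_{g_u}$ satisfies $R\in\Gamma_2$ and $\sigma_2(R)\ge c_0>0$. Then
$u$ is bounded in $B_{1/4}\setminus E$.
\end{thm}

This implies Theorem \ref{T1}(i). Indeed, the hypothesis on $R$ follows from
\eqref{eq} by Maclaurin's inequality. Since $d_n<n-1$, the set
$B\setminus\partial\Omega$ is connected and hence contained in $\Omega$. So $u$ is
bounded near $x_0$. A short segment from a point of $\Omega$ towards $x_0$, stopped
when it first meets $\partial\Omega$, then has finite length.

We use the notation
\[
\theta=\frac{n-2}{2n-3},\qquad q=2-\theta,\qquad d=d_n=\frac{n-q}2,\qquad
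b=n-d=\frac{n+q}2>2,
\]
and we put $w=u^{-2/p}$ and $s=|\nabla w|$.

\subsection{A vector field with positive divergence}

For a constant $A>0$ define the $C^1$ vector field
\[
X=-w^{1-b}\,G\,\nabla w,\qquad G=(1+As^4)^{-\theta/4}.
\]
For large $s$ it behaves like a multiple of $|\nabla u^2|^{q-2}\nabla u^2$.

\begin{lemma}\label{div}
For suitable $A=A(n,c_0)$ we have $\dv X\ge c\,w^{-b}(1+s)^{-4-\theta}$.
\end{lemma}

\begin{proof}
Let $S=-w\nabla^2w+\frac12s^2I$ and $J=\tr S$. By \eqref{ric}, $R=pS+JI$ and
$\tr R=2(n-1)J$. From $(\tr R)^2-|R|^2=2\sigma_2(R)$ and $\tr R>0$ we get $J\ge c$.
Moreover, for every unit vector $e$,
\[
(2n-3)\big(J-\theta S(e,e)\big)=\tr R-R(e,e)\ge\tr R-|R|\ge\frac{\sigma_2(R)}{\tr R}.
\]
Thus $J-\theta S(e,e)\ge c_1/J$ with $c_1>0$.

Put $\tau=(1+As^4)^{-1}$, so that $sG'/G=-\theta(1-\tau)$, and choose $e$ with
$\nabla w=se$. Using $w\Delta w=\frac n2s^2-J$, $ww_{ee}=\frac12s^2-S(e,e)$ and
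$1-b=\frac{\theta-n}2$, we compute
\begin{align*}
\dv X&=-w^{-b}G\big[(1-b)s^2+w\Delta w-\theta(1-\tau)ww_{ee}\big]\\
&=w^{-b}G\Big[\tau J+(1-\tau)\big(J-\theta S(e,e)\big)-\frac\theta2\tau s^2\Big].
\end{align*}
Now
\[
\frac{\tau J}2+\frac{(1-\tau)c_1}J\ge\sqrt{2c_1\tau(1-\tau)}=\sqrt{2c_1A}\,\tau s^2 .
\]
If $\sqrt{2c_1A}\ge\theta/2$, the last bracket is therefore at least $\tau J/2$.
\end{proof}

For $r>0$ let
\[
\GG_r=\min\Big(\frac wr,\frac rw\Big)^{1/2}w^{-b}(1+s)^q,\qquad
\Phi_r=\big(1+\sqrt{w/r}\big)^{-1}.
\]
For any function $\Phi=\Phi(w)$,
\[
\dv(\Phi X)=\Phi\dv X-w\Phi'(w)\,w^{-b}Gs^2 .
\]
Also $(1+s)^{-4-\theta}+Gs^2\ge c(1+s)^q$. Hence Lemma \ref{div} gives
\begin{gather}
\dv(\Phi_rX)\ge c\,\GG_r, \label{g1}\\
\dv(\Phi X)\ge c\,\Phi\,\GG_1\quad\text{for }\Phi=(\lambda+\sqrt w)^{-N},\quad
0<\lambda\le1,\ N\ge1. \label{g2}
\end{gather}

\begin{lemma}\label{pt}
There is $\vartheta\in(0,1)$ such that, for all $r>0$,
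\begin{equation}\label{x1}
r^{b-1}|X|\le C\big(1+(r^b\GG_r)^\vartheta\big).
\end{equation}
For every $\delta>0$ there is $C_\delta$ such that, for all $r>0$,
\begin{equation}\label{x2}
r^{-1}|X|\le\delta\,(r^{-b}+\GG_r)
+C_\delta\mathbf 1_{\{r/C_\delta\le w\le C_\delta r\}}\dv X .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $r=1$. We have $|X|\le CY$ with $Y=w^{1-b}(1+s)^{q-1}$. Set
$\vartheta=\max\big(\frac{b-1}{b-1/2},1-\frac1q\big)$ and
$\epsilon=\frac{n+1-2q}{2q}>0$. Then
\begin{align*}
Y&\le\GG_1^\vartheta, & Y&=\GG_1\,w^{1/2}/(1+s) &&\text{if }w\le1,\\
Y&=w^{-\epsilon}\GG_1^{1-1/q}, & Y&=\GG_1\,w^{3/2}/(1+s) &&\text{if }w\ge1.
\end{align*}
This proves \eqref{x1}. It also shows that $Y/(1+\GG_1)\to0$ as $(w,s)$ leaves the
compact subsets of $(0,\infty)\times[0,\infty)$. On each compact subset
$Y\le C\dv X$ by Lemma \ref{div}, and \eqref{x2} follows.
\end{proof}

\subsection{Proof of Theorem \ref{rem}}

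Constants may depend on $E$, but not on the scale $\ell$ introduced below.

\medskip\noindent\emph{Step 1: a covering.}
Let $\ell<\frac1{12}$ be dyadic. Cover $E\cap\overline B_1$ by finitely many closed
dyadic cubes $Q_i$, each meeting this set, with centers $x_i$, sides $r_i\le\ell$
and $\sum r_i^d\le C$. Suppose that a dyadic cube $Q$ of side $r\le\ell$ satisfies
$\sum_{Q_i\subset Q}r_i^d>r^d$. Then we replace the cubes it contains by $Q$. This
lowers both the sum and the number of cubes, so the process stops. With
$B_i^*=B_{3nr_i}(x_i)$, the final family satisfies
\begin{equation}\label{pack}
\sum\big\{r_i^d:\ r_i\le r,\ B_i^*\cap B_{2r}(x)\ne\emptyset\big\}\le Cr^d
\qquad(x\in\R^n,\ r\le\ell).
\end{equation}
Define
\[
\varrho(x)=\min\Big\{\frac{1-|x|}\ell,\ \min_i\frac{|x-x_i|}{nr_i}\Big\},\qquad
O_t=\{\varrho\ge t\}.
\]
For $t\ge1$, $O_t$ is a compact subset of $B_1\setminus E$. For $1\le t<t'\le3$
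let $\eta_{t,t'}=\min\{1,(\varrho-t)_+/(t'-t)\}$. Almost everywhere
$\nabla\varrho$ is the gradient of a function attaining the minimum. So for every
$r\le\ell$,
\begin{equation}\label{geta}
|\nabla\eta_{t,t'}|\le\frac{\mathbf 1_{O_t}}{t'-t}
\Big(\frac1r+\sum_{r_i\le r}\frac{\mathbf 1_{B_i^*}}{r_i}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: a Morrey estimate.}
For $t\ge1$ put
\[
\Theta(t)=1+\sup_{x\in\R^n,\ r\le\ell}\ r^{-d}\int_{B_r(x)\cap O_t}\GG_r .
\]
This is finite by compactness of $O_t$. By \eqref{x1} and H\"older's inequality,
\begin{equation}\label{hol}
\frac1r\int_{B_r(x)\cap O_t}|X|\le C\,\Theta(t)^\vartheta r^d\qquad(r\le\ell).
\end{equation}
Let $\zeta$ be a cutoff for $B_r(x)\subset B_{2r}(x)$ with $|\nabla\zeta|\le2/r$,
and test \eqref{g1} with $\zeta\eta_{t,t'}$. The balls $B_{2r}(x)$ and $B_i^*$ are
covered by boundedly many balls of radius $r$ and $r_i$ respectively. Therefore
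\eqref{geta}, \eqref{hol} and \eqref{pack} give
\[
c\int_{B_r(x)\cap O_{t'}}\GG_r\le\int|X|\,|\nabla(\zeta\eta_{t,t'})|
\le\frac{C}{t'-t}\,\Theta(t)^\vartheta r^d .
\]
Thus $\Theta(t')\le C(t'-t)^{-1}\Theta(t)^\vartheta$. We iterate this along
$t_j=1+2^{-j}$. Since $\Theta(t_j)\le\Theta(1)<\infty$, we obtain
\begin{equation}\label{mor}
\Theta(2)\le\prod_{j\ge0}(C2^{j+1})^{\vartheta^j}\le C .
\end{equation}
From now on $\eta=\eta_{2,3}$. As $\ell\to0$, $\eta\to1$ pointwise in
$B_1\setminus E$. In $B_{3/4}$ we have
$|\nabla\eta|\le\mathbf 1_{O_2}\max_ir_i^{-1}\mathbf 1_{B_i^*}$. Hence
\begin{equation}\label{flux}
\int_{B_{3/4}}|X||\nabla\eta|+\int_{B_{3/4}}|\nabla\eta|^b\le C\sum r_i^d\le C .
\end{equation}

\medskip\noindent\emph{Step 3: $\dv X$ is locally integrable across $E$.}
Fix $M\ge1/(1-\vartheta)$ and $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$.
By \eqref{x1} and Young's inequality, for any $\delta>0$,
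\begin{equation}\label{young}
\zeta^{M-1}|X|\le\delta\,\zeta^M\GG_1+C_\delta\mathbf 1_{\supp\zeta}.
\end{equation}
Test \eqref{g1} for $r=1$ with $\zeta^M\eta$. Using \eqref{flux} and
\eqref{young}, we find $\int\zeta^M\eta\,\GG_1\le C(\zeta)$. Letting $\ell\to0$
shows that $\GG_1$, and hence $X$, belongs to $L^1_{loc}(B_{3/4})$. Consequently
\[
\int\zeta\eta\dv X\le\int|X||\nabla(\zeta\eta)|\le C(\zeta).
\]
So the positive function $\dv X$ is integrable on $B_{1/2}\setminus E$.

\medskip\noindent\emph{Step 4: the flux through $E$ vanishes.}
Apply \eqref{x2} with $r=r_i$, integrate over $B_i^*\cap O_2\cap B_{1/2}$, and sum
over $i$. At a given point, the condition $r_i/C_\delta\le w\le C_\delta r_i$
allows boundedly many dyadic sizes, and balls $B_i^*$ of one size have bounded
overlap. Using \eqref{mor}, we get
\[
\int_{B_{1/2}}|X||\nabla\eta|\le C\delta
+C'_\delta\int_{B_{1/2}\cap\{0<\dist(\cdot,E)\le4n\ell\}}\dv X .
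\]
By Step 3 the last integral tends to zero with $\ell$. As $\delta$ is arbitrary,
\begin{equation}\label{zero}
\lim_{\ell\to0}\int_{B_{1/2}}|X||\nabla\eta|=0 .
\end{equation}

\medskip\noindent\emph{Step 5: higher integrability.}
Let $\zeta\in C_c^\infty(B_{1/2})$, $0\le\zeta\le1$, and test \eqref{g2} with
$\zeta^M\eta$. The weight $\Phi$ is bounded, so the term containing $\nabla\eta$
disappears in the limit by \eqref{zero}. With \eqref{young} this gives
\[
\int\zeta^M\Phi\,\GG_1\le C(\zeta)\int_{\supp\zeta}\Phi .
\]
Where $w\le1$ we have $\GG_1\ge w^{-1/2}$. Letting $\lambda\to0$,
\[
\int_{\{w\le1\}}\zeta^Mw^{-(N+1)/2}\le C(\zeta)\int_{\supp\zeta}w^{-N/2}.
\]
Step 3 gives $w^{-1/2}\in L^1_{loc}$. By induction on $N$, $u$ lies in
$L^N_{loc}(B_{1/2})$ for all finite $N$.

\medskip\noindent\emph{Step 6: boundedness.}
Since $\tr R>0$, we have $\Delta u>0$ outside $E$. Caccioppoli's inequality gives
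\[
\int(\zeta\eta)^2|\nabla u|^2\le4\int u^2|\nabla(\zeta\eta)|^2 .
\]
The right side stays bounded by Step 5, \eqref{flux} and $b>2$. Hence $\zeta\eta u$
is bounded in $W^{1,2}$, and $u\in W^{1,2}_{loc}(B_{1/2})$. Also
$\|\nabla\eta\|_{L^2(B_{1/2})}^2\le C\sum r_i^{n-2}\to0$, because $d<n-2$. Passing
to the limit in $\int\nabla u\cdot\nabla(\zeta\eta)\le0$ shows that $u$ is weakly
subharmonic in $B_{1/2}$. It is therefore bounded in $B_{1/4}$. \qed

\section{Cantor sets}

\subsection{Small spheres centered on a large sphere}

Let $D$ be a smooth domain and $\phi=f_D^{\,p}$. The Poincar\'e metrics inside and
outside a sphere correspond to the functions
\[
H=\bigg(\frac{2a}{\big|a^2-|x-z|^2\big|}\bigg)^p,\qquad
W_p[H]=p(n-1)H^{1+2/p}I .
\]
Thus $(tH)^{1/p}$ is a subsolution for $0<t\le1$. If $H_1,H_2$ are two such
functions and $0\le t_1,t_2\le\frac12$ are not both zero, then \eqref{sum} gives
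\begin{equation}\label{twoH}
W_p[t_1H_1+t_2H_2]\ge p\,2^{2/p}\sum_i(t_iH_i)^{1+2/p}I
\ge p\,(t_1H_1+t_2H_2)^{1+2/p}I .
\end{equation}
So $(t_1H_1+t_2H_2)^{1/p}$ is a subsolution as well. Define
\[
h(x)=\Big(\frac3{4-|x|^2}\Big)^p\quad(|x|\le1),\qquad
h(x)=\Big(\frac3{4|x|^2-1}\Big)^p\quad(|x|\ge1),
\]
and $m(z,r)=r^p\min_{\partial B_r(z)}\phi\in(0,\infty]$. The function $h$ is
Lipschitz and equals $1$ on the unit sphere. On each side it has the form
$(3/4)^pH$. By Lemma \ref{cp},
\begin{equation}\label{low}
\phi(x)\ge\min\{m(z,r),1\}\ r^{-p}\,h\Big(\frac{x-z}r\Big)\qquad(x\in\R^n).
\end{equation}

\begin{lemma}\label{dust}
There are $N_0$ and $A_0$, depending only on $n$, with the following property. Let
$N\ge N_0$ and
\begin{equation}\label{lam}
A_0N^{-2-1/p}\le\lambda\le\frac1{5N}.
\end{equation}
Let $Z\subset\partial B_1$ be such that every point of $\partial B_1$ is within
$1/N$ of $Z$. If $m(z,\lambda)\ge\frac12$ for all $z\in Z$, then
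$m(0,1)\ge\frac12$.
\end{lemma}

\begin{proof}
Suppose that $M=m(0,1)<\frac12$. Let the minimum be attained at $x^*$, and take
$z\in Z$ with $|x^*-z|\le1/N$. By \eqref{low}, $\phi>\frac12$ on
$\overline B_\lambda(z)$, so $|x^*-z|>\lambda$. Write $\rho=|x-z|$. Again by
\eqref{low},
\[
\phi\ge2Q(\rho)\quad\text{for }\rho\ge\lambda,\qquad
Q(\rho)=\frac14\Big(\frac{3\lambda}{4\rho^2-\lambda^2}\Big)^p .
\]
In particular $Q(2/N)\le\frac14Q(1/N)\le M/8$.

Applying \eqref{low} to the unit sphere gives $\phi\ge M(1-C_1/N)$ on
$\{\rho=2/N\}$. For $N$ large the number $t=M(1-C_1/N)-Q(2/N)$ lies in
$[0,\frac12]$. On the annulus $\lambda\le\rho\le2/N$ consider
\[
\underline\phi=t\Big(\frac{1-4N^{-2}}{1-\rho^2}\Big)^p+Q(\rho).
\]
By \eqref{twoH}, $\underline\phi^{1/p}$ is a subsolution. On the outer sphere
$\underline\phi=M(1-C_1/N)\le\phi$. On the inner sphere
$\underline\phi\le\frac12+\frac14\lambda^{-p}\le\frac12\lambda^{-p}\le\phi$. Hence
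\[
M=\phi(x^*)\ge\underline\phi(x^*)\ge t(1-4pN^{-2})+Q(1/N)
\ge M-\frac{C_2}N+\frac34Q(1/N).
\]
But \eqref{lam} gives
$Q(1/N)\ge\frac14(3\lambda N^2/4)^p\ge\frac14(3A_0/4)^pN^{-1}$. This is a
contradiction when $A_0$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(ii)}

Take pairs $(N_j,\lambda_j)$, $j\ge1$, as in Lemma \ref{dust}. Let $Z_j$ be a
maximal $1/N_j$-separated subset of $\partial B_1$, so that
$cN_j^{n-1}\le\#Z_j\le CN_j^{n-1}$. Put $r_0=1$ and
$r_j=\lambda_1\cdots\lambda_j$. The centers of generation $j$ are the points
\[
z_1+r_1z_2+\dots+r_{j-1}z_j,\qquad z_i\in Z_i .
\]
The closed balls of radius $2r_j$ about them are disjoint, and each lies in the
interior of a ball of the previous generation. Let $K_j$ be their union. Then
$K=\bigcap K_j$ is a Cantor set, and the domains $D_j=\Sn\setminus K_j$ exhaust
its complement.

For $\phi=f_{D_j}^{\,p}$ we have $m(z,r_j)=\infty$ at every center of generation
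$j$. Lemma \ref{dust} is invariant under translations and dilations. Applying it
$j$ times, from generation $j$ down to generation $0$, gives $m(0,1)\ge\frac12$.
Thus $f_{D_j}^{\,p}\ge\frac12h$ for all $j$, and $\Capa_k(K)\ge c(n)$.

The part of $K$ in a ball of generation $j$ is a set of the same kind, scaled by
$r_j$. Hence
\[
\Capa_k\big(K\cap\overline B_r(x_0)\big)\ge c(n)\,r_j\qquad(x_0\in K,\ r\ge4r_j).
\]
Each interval $[4r_j,8r_j]$ contributes at least $c(n)/8$ to \eqref{W}. By
Proposition \ref{suff}, \emph{the complement of every such set $K$ is
$k$-solvable for all $k$.}

Now choose $\lambda_j=A_0N_j^{-2-1/p}$. Since $(2+1/p)d_n=n-1$, we have
$\#Z_j\le C\lambda_j^{-d_n}$. So $K$ is covered by at most $C^jr_j^{-d_n}$ balls of
diameter $4r_j$. Choose $N_j$ successively so large that
$C^jr_j^{-d_n}\omega(4r_j)\le1/j$. Then $\HH^\omega(K)=0$. If
$\omega(t)=t^{d_n}/\log(1/t)$ near $0$, then $\dim_{\HH}K\le d_n$, and equality
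holds by part (i). \qed

\subsection{Proof of Theorem \ref{T3}}

In the construction above take $N_j=N$, $Z_j=Z$ and
$\lambda_j=\lambda=L^{-1/s}$, where $L=\#Z$. For any $s\in(d_n,n-1)$, condition
\eqref{lam} holds when $N$ is large. The resulting set $K$ is self-similar of
dimension $s$, and its complement is $k$-solvable for all $k$.

Next choose a set $Z'\subset\overline B_1$ of $L$ points with mutual distances at
least $\sigma=c(n)L^{-1/n}\le1$. Let $K'$ be the attractor of the maps
$x\mapsto z+\lambda x$, $z\in Z'$. The assumption $s<\frac{np}{2p+2}$ means that
\begin{equation}\label{small}
\lambda^p\sigma^{-2p-2}\to0\quad\text{as }N\to\infty .
\end{equation}
In particular $12\lambda<\sigma$ for large $N$. Both $K$ and $K'$ consist of $L$
disjoint copies of themselves with ratio $\lambda$. So the map which matches
addresses is bi-Lipschitz.

Let $k\ge2$, let $f$ be a solution outside $K'$, and put $\phi=f^p$. We show that
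$\phi$ is bounded near $K'$, which excludes completeness. Our barrier is a sum of
radial bumps, similar to the example of Armstrong, Silvestre and Smart \cite{ASS}.

For a unit vector $e$ let $\mathcal L_e=(2n-3)\Delta-p\,\partial_e^2$. This operator
is elliptic. Since $W_p[\phi]\in\Gamma_2$ and $T_p\ge0$,
\begin{equation}\label{Le}
\mathcal L_e\phi\ge\tr W_p[\phi]-W_p[\phi](e,e)>0\quad\text{for every }e .
\end{equation}
For a radial function $F(\rho)$ and radial $e$,
\[
\mathcal L_eF=(n-1)\rho^{-2p-1}\big(\rho^{2p+1}F'\big)' .
\]
Choose a smooth $\chi\ge0$ with the following properties: it equals
$(\rho/3\lambda)^{2p+2}$ on $[0,2\lambda]$, is nondecreasing on $[0,\sigma/4]$,
equals $1$ on $[3\lambda,\sigma/4]$, vanishes for $\rho\ge\sigma/2$, and satisfies
$|\chi'|\le C/\sigma$ on $[\sigma/4,\sigma/2]$. Put
$F(\rho)=\int_\rho^\infty t^{-2p-1}\chi(t)\,dt$. Then $F\ge0$ is supported in
$\{\rho\le\sigma/2\}$, $F(2\lambda)>0$, and
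\[
\mathcal L_eF\le C_0\sigma^{-2p-2}\quad\text{for radial }e,\qquad
\nabla^2F=-(3\lambda)^{-2p-2}I\quad\text{for }\rho\le2\lambda ,
\]
with $C_0=C_0(n)$. Let $a=\sigma^{2p+2}/C_0$ and
$\mu=a\lambda^2(3\lambda)^{-2p-2}$. By \eqref{small} we can fix $N$ so that
$\mu\lambda^p>1$. Let $Z'_j=Z'+\lambda Z'+\dots+\lambda^{j-1}Z'$ and
\[
\Psi_J(x)=9-|x|^2+\sum_{j=1}^Ja\mu^{j-1}\sum_{z\in Z'_j}
F\big(\lambda^{1-j}|x-z|\big).
\]

Bumps of one generation have disjoint open supports. A bump of generation $j+1$ is
supported in the core $B_{2\lambda^j}(z)$ of its parent, where the parent has
Hessian $-\mu^j\lambda^{-2j}I$. At a given point, choose $e$ radial for the deepest
bump present, and arbitrarily if there is none. If that bump has generation $j+1$,
it contributes at most $\mu^j\lambda^{-2j}$ to $\mathcal L_e\Psi_J$. This is
cancelled by its parent, or by $9-|x|^2$ when $j=0$. All other terms are
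nonpositive. So at every point $\mathcal L_e\Psi_J\le0$ for some $e$.

Fix $\varepsilon>0$. The spheres $\partial B_{2\lambda^J}(z)$, $z\in Z'_J$, are at
distance at least $\lambda^J/2$ from $K'$. For large $J$, \eqref{KO} gives on these
spheres
\[
\phi\le C\lambda^{-pJ}\le\varepsilon a\mu^{J-1}F(2\lambda)\le\varepsilon\Psi_J .
\]
By \eqref{Le}, $\phi-\varepsilon\Psi_J$ has no interior maximum in the region
between these spheres and $\partial B_3$. Hence
$\phi\le\max_{\partial B_3}\phi+\varepsilon\Psi_J$ there. For fixed $x\notin K'$
the value $\Psi_J(x)$ is eventually independent of $J$. Letting $J\to\infty$ and
then $\varepsilon\to0$, we get $\phi\le\max_{\partial B_3}\phi$ in
$B_3\setminus K'$. \qed

\section{The Wiener test and its applications}

\subsection{Necessity}

Assume that $k<n$ and that $\Omega$ satisfies the twisted cone condition. Since
$(0,1,\dots,1)\in\Gamma_k$, we can fix $\alpha>0$ so small that
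$-T_\alpha(\xi)\in\overline\Gamma_k$ for all $\xi$. This is the only use of
$k<n$. The following lemma replaces the subadditivity of maximal solutions, which
is available when $k=1$. Its proof follows the pattern of the Carleson estimate
in \cite{CFMS}.

\begin{lemma}\label{loc}
Let $x_0\in\partial\Omega$, $0<r\le t_0$ and $E'=K\cap\overline B_r(x_0)$. For every
compact $E$ with $E'\subset E\subset K$,
\[
f_{\Omega_E}^{\,\alpha}\le f_{\Omega_{E'}}^{\,\alpha}
+C\Big(\frac{\Capa_k(E)}{r^2}\Big)^\alpha\quad\text{in }\Omega\cap B_{r/2}(x_0),
\]
where $C$ depends only on $n$, $k$ and $\kappa$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$, $r=1$ and $a:=\Capa_k(E)>0$. Let $D\Subset\Omega_{E'}$ be
a smooth domain containing $\infty$. Put $\psi=f_{\Omega_E}^{\,\alpha}$ and
$\psi'=f_D^{\,\alpha}$. Define $U=(\psi-\psi')_+^{p/\alpha}$ in
$D\cap\overline B_1$, and $U=0$ elsewhere in $\overline B_1$. The set
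$\overline D\cap\overline B_1$ is compact in $\Omega$, so $U$ is continuous. By
\eqref{twosided},
\begin{equation}\label{U}
U\le a^p\dist(\cdot,K)^{-2p}.
\end{equation}

We claim that $p\nabla^2U+\Delta U\,I\le0$ cannot hold at a point where $U>0$. If it
did, then $W_p[U]\le0$ there. The functions $U^{1/p}$ and
$(\psi-\psi')^{1/\alpha}$ are the same density, so $W_\alpha[\psi-\psi']\le0$ too.
Applying \eqref{sum} to $\psi=\psi'+(\psi-\psi')$ gives
$W_\alpha[\psi']-W_\alpha[\psi]\in\overline\Gamma_k$. Hence
\[
\alpha(\psi')^{1+2/\alpha}=\sigma_k^{1/k}\big(W_\alpha[\psi']\big)
\ge\sigma_k^{1/k}\big(W_\alpha[\psi]\big)=\alpha\psi^{1+2/\alpha},
\]
which contradicts $\psi>\psi'$.

Let $y\in\Omega$ and $\overline B_{3\rho}(y)\subset B_1$, and put
$\kappa'=\kappa/4$. There is $z$ with $|z-y|\le\rho$ and
$\dist(z,K)\ge2\kappa'\rho$. Indeed, either $z=y$ works, or we take
$z=\gamma(\rho/2)$ on the curve starting at a boundary point nearest to $y$. By
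\eqref{U}, $U\le\beta:=a^p(\kappa'\rho)^{-2p}$ on $\overline B_{\kappa'\rho}(z)$.
Let $S=\max_{\overline B_{3\rho}(y)}U$, and on the annulus
$\kappa'\rho\le|x-z|\le2\rho$ put
\[
V=\beta+S\,\frac{(\kappa'\rho)^{-2p}-|x-z|^{-2p}}
{(\kappa'\rho)^{-2p}-(2\rho)^{-2p}} .
\]
The density $|x-z|^{-2}$ is flat, so $W_p[|x-z|^{-2p}]=0$. Therefore
$p\nabla^2V+\Delta V\,I\le0$. We have $U\le V$ on both boundary spheres, and by the
claim $U-V$ has no positive interior maximum. It follows that
\[
U(y)\le\beta+\nu S,\qquad
\nu=\frac{(\kappa')^{-2p}-1}{(\kappa')^{-2p}-2^{-2p}}<1 .
\]

Fix $\tau\in(0,\frac13)$ with $\nu(1-3\tau)^{-2p}<1$, and take $\rho=\tau(1-|y|)$.
The finite number $M=\max_{\overline B_1}(1-|y|)^{2p}U(y)$ then satisfies
\[
M\le Ca^p+\nu(1-3\tau)^{-2p}M .
\]
So $U\le Ca^p$ in $B_{1/2}$. Let $D$ exhaust $\Omega_{E'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Sufficiency is Proposition \ref{suff}. Suppose that the integral in \eqref{W}
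converges at $x_0$. Put $r_j=2^{-j}t_0$, $E_0=K$, and
$E_j=K\cap\overline B_{r_j}(x_0)$ for $j\ge1$. By monotonicity, the numbers
$c_j=\Capa_k(E_j)/r_j$ are summable.

Let $\gamma$ be the curve of the cone condition at $x_0$. Suppose that
$x=\gamma(t)$ satisfies $r_J/4\le|x-x_0|<r_J/2$ with $J\ge1$. Then
$t\le r_J/(2\kappa)$ and $\dist(x,K)\ge\kappa r_J/4$. Apply Lemma \ref{loc} to the
pairs $E_{j+1}\subset E_j$ for $j<J$, and \eqref{twosided} to $E_J$. This gives
\[
r_Jf_\Omega(x)\le C\Big(\sum_{j\le J}\big(2^{j-J}c_j\big)^\alpha\Big)^{1/\alpha}
\le C\sum_{j\le J}2^{(j-J)/2}c_j .
\]
Summing over $J$, an initial arc of $\gamma$ has $f_\Omega$-length at most
$C\sum c_j<\infty$. Every solution is at most $f_\Omega$, so none is complete.
\end{proof}

\subsection{Boundaries of dimension greater than $n-2$}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
By Proposition \ref{suff} it suffices to show that
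\begin{equation}\label{content}
\Capa_k(E)\ge c(n,s)\,\HH^s_\infty(E)^{1/s}\qquad(n-2<s\le n).
\end{equation}
Assume that $\HH^s_\infty(E)>0$. Frostman's lemma gives a measure $\nu$ on $E$ with
$\nu(B_\rho(y))\le\rho^s$ for all balls and $\nu(E)\ge c\,\HH^s_\infty(E)$. Consider
the density $P^{1/s}$, where
\[
P(x)=\int|x-y|^{-2s}\,d\nu(y).
\]
It defines a smooth metric on $\Sn\setminus E$. For Patterson--Sullivan measures
this is Nayatani's metric, and the curvature formula below is due to him \cite{Na}.

Fix $x\notin E$. Let $\tilde\nu$ be the image of $|x-y|^{-2s}d\nu(y)$ under
$y\mapsto Y=(x-y)/|x-y|^2$. Let $\mathbb E$ and $\mathsf B$ denote the mean and the
covariance matrix of $Y$ for the probability measure $\tilde\nu/P(x)$. For
$v=\frac1s\log P$ we have
\[
\nabla v=-2\,\mathbb EY,\qquad
\nabla^2v=4s\mathsf B-2\,\mathbb E\big(|Y|^2I-2Y\otimes Y\big).
\]
So \eqref{ric} gives
\[
-\Ric=4p(s+1)\mathsf B+4(s-p)(\tr\mathsf B)\,I\ge4(s-p)(\tr\mathsf B)\,I .
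\]

Next we check that $\tilde\nu(B_\rho(\xi))\le C\rho^s$ for all balls. If
$|\xi|\ge2\rho$, the preimage of the ball has diameter at most $8\rho/|\xi|^2$, and
on it $|x-y|^{-1}\le\frac32|\xi|$. If $|\xi|<2\rho$, the preimage lies in
$\{|x-y|>1/(3\rho)\}$, and we sum over dyadic annuli.

By Chebyshev's inequality, half of the mass $P(x)$ of $\tilde\nu$ lies within
$(2\tr\mathsf B)^{1/2}$ of the mean. Hence $P\le C(\tr\mathsf B)^{s/2}$, and
$-\Ric\ge c^2P^{2/s}I$. Thus $cP^{1/s}$ is a subsolution and lies below
$f_{\Omega_E}$. Letting $x\to\infty$ gives \eqref{content}.

A round $(n-2)$-sphere satisfies the integral condition with $s=n-2$. Since
$v_2\in\partial\Gamma_n$, every solution for $k=n$ on its complement is bounded
near it \cite[Theorem 1.6]{Su26}. This proves the last assertion.
\end{proof}

\begin{rem}
For $k=n$ we now know exactly when dimension decides the problem. Let $K$ be
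Ahlfors $s$-regular with connected complement. The complement is never
$n$-solvable if $s\le d_n$, and it is always $n$-solvable if $s>n-2$. For each
$s\in(d_n,n-2]$ both cases occur, as shown by the self-similar sets $K$ of
Section 4.3 and by $s$-regular subsets of a round $(n-2)$-sphere.
\end{rem}

\subsection{Boundaries consisting of smooth submanifolds}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Necessity is contained in \cite[Theorem 1.9]{Su24} and \cite[Theorem 1.6]{Su26}.
Conversely, let $\Sigma$ be a component with $v_m\in\Gamma_k$, and let
$\rho=\dist(\cdot,\Sigma)$. It suffices to prove that $f_\Omega\ge c/\rho$ near
$\Sigma$. For small $\epsilon>0$ and $0<\rho_1<\rho_0$, put
\[
w_0(\rho)=\rho\big(1+(\rho/\rho_1)^\epsilon\big)^{2/\epsilon},\qquad
\beta=\rho w_0'/w_0 .
\]
Then $1\le\beta\le3$ and $|\rho\beta'|\le\epsilon/2$. Use a frame consisting of
$\nabla\rho$, the $n-m$ directions tangent to $\Sigma$, and the other $m-1$ normal
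directions. In this frame $\rho\nabla^2\rho=\operatorname{diag}(0,I_{m-1})+O(\rho)$.
For the density $1/w_0$, \eqref{ric} gives
\[
-\rho^2\Ric=\beta\operatorname{diag}(v_m)
+p\beta(\beta-1)\operatorname{diag}(0,1,\dots,1)+O(\epsilon+\rho).
\]
Also $w_0\ge\rho$. So we can fix $\epsilon$, $\rho_0$ and $t_*>0$, independently of
$\rho_1$, such that $t/w_0$ is a subsolution in $\{0<\rho\le\rho_0\}$ whenever
$0<t\le t_*$.

Let $D=D_j$ be a term of an exhaustion of $\Omega$. By \eqref{twoD},
$f_D\ge c_1a_D$ on $\{\rho=\rho_0\}$, with $c_1>0$ independent of $j$. Moreover
$f_D=\infty$ near $\Sigma$. Lemma \ref{cp} yields
\[
f_D\ge t/w_0\quad\text{in }\{0<\rho<\rho_0\},\qquad
t=\min\{t_*,\ c_1a_Dw_0(\rho_0)\}.
\]
Take $x\in\Omega$ with $\rho(x)=\dist(x,K)=\rho_1$. For large $j$, \eqref{twoD} gives
\[
a_D\ge\tfrac14\rho_1^2f_D(x)\ge2^{-2-2/\epsilon}\,t\rho_1 .
\]
Suppose that $t<t_*$. Since $w_0(\rho_0)\ge\rho_0^3/\rho_1^2$, it follows that
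$1\ge2^{-2-2/\epsilon}c_1\rho_0^3/\rho_1$. Fix $\rho_1$ so small that this fails.
Then $t=t_*$ for all large $j$. Therefore $f_\Omega\ge t_*/w_0\ge c/\rho$ near
$\Sigma$.
\end{proof}

\end{document}
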